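# Counting symmetry classes of Hamiltonian cycles in Cayley graphs of abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Hamiltonian graph is *Hamiltonian-transitive* if all its Hamiltonian cycles are equivalent under automorphisms. We show that the Hamiltonian-transitive Cayley graphs of abelian groups are precisely the cycles, the complete graphs, the balanced complete bipartite graphs, the odd prisms and the cube. This proves a conjecture of Baligács, Brenner, Lutz and Volk. We then determine the number of symmetry classes of Hamiltonian cycles in every connected Cayley graph of an abelian group, up to an absolute constant in the exponent. If the graph has $n$ vertices, degree $d\ge4$ and twin classes of size $\tau$, this number is $\lceil d/\tau\rceil^{\Theta(n)}$, except for one family of 4-regular graphs. In particular, it is always either at most three or exponential in $n$.

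## 1 Introduction

Symmetric graphs are expected to be rich in Hamiltonian cycles. The Lovász Conjecture predicts such a cycle in all but five connected vertex-transitive graphs, and Sheehan's Conjecture predicts a second one in every regular Hamiltonian graph of degree at least three. For Cayley graphs of abelian groups, both predictions are theorems [3, 11]. However, automorphisms turn one Hamiltonian cycle into many, so these results say little about how many essentially different cycles there are. Baligács, Brenner, Lutz and Volk [1] therefore proposed to count the cycles up to symmetry.

**Definition 1.** For a graph $G$, let $h(G)$ be the number of orbits of $\operatorname{Aut}(G)$ on the Hamiltonian cycles of $G$, viewed as edge sets. Following [1], we call $G$ *Hamiltonian-transitive* and write $G\in\mathcal H$ if $h(G)=1$.

The main theorems of [1] determine the graphs $\operatorname{Cay}(\Gamma,S)\in\mathcal H$ with $\Gamma$ abelian in two situations: when $|\Gamma|$ is odd, and when $S\setminus\{\pm s\}$ fails to generate $\Gamma$ for some $s\in S$. The general case is stated there as a conjecture. We prove this conjecture, and we replace the conclusion $h(G)\ge2$ by a bound that is optimal up to a constant in the exponent.

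### Our results

Throughout, $\Gamma$ is a finite abelian group of order $n\ge3$, and $S\subseteq\Gamma\setminus\{0\}$ is a generating set with $S=-S$. We put $G=\operatorname{Cay}(\Gamma,S)$ and $d=|S|$, and we write $\square$ for the Cartesian product.

**Theorem 2.** *We have $G\in\mathcal H$ if and only if $G$ is isomorphic to $C_n$, $K_n$, $K_{n/2,n/2}$, $C_4\square K_2$, or $C_k\square K_2$ with $k$ odd.*

The proof covers both parities of $n$ and needs no computer search. From [1], it uses only results on Cartesian products.

Two vertices $u,v$ are *twins* if they have the same neighbors outside $\{u,v\}$. All twin classes of $G$ have a common size $\tau$, and we set
$$q:=\lceil d/\tau\rceil .$$
We have $q=1$ exactly for $K_n$ and $K_{n/2,n/2}$. A *wreath graph* arises from a cycle by replacing every vertex with two non-adjacent twins.

**Theorem 3.** *There is an absolute constant $c>0$ with the following property. If $d\le3$ or $G$ is a wreath graph, then $h(G)\le3$. In all other cases,*
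$$q^{cn}\le h(G)\le q^{n}.$$

Thus every $G$ satisfies $h(G)\le3$ or $h(G)\ge2^{cn}$. If $d\ge4$ and $\tau=1$, then $h(G)=d^{\Theta(n)}$, however large the automorphism group is. The bound $2^{\Theta(n\log n)}$ for complements of cycles from [1, Section 5] is a special case. Our constant $c$ is very small, and we make no attempt to optimize it.

### Related work

The closest work is [1]. We take from it the arrangement of cosets in layers, and the idea that in a Hamiltonian-transitive graph a rotational symmetry of one Hamiltonian cycle passes to all others. Such rotations were studied by Gregor, Merino and Mütze [9], who found them in every Cayley graph of an abelian group whose order is even or not squarefree. We construct the particular rotations that we need directly. The graphs $C_n$, $K_n$ and $K_{m,m}$ also form the class of randomly Hamiltonian graphs [2], and Lemma 8 is in the spirit of that result.

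For hypercubes, counting Hamiltonian cycles and their symmetry classes is a classical problem [7, 10, 13]. For that family, the bound $d^{(1-o(1))n}$ of Feder and Subi [7] is sharper than ours. Golin and Leung [8] obtained recurrences for the total number of Hamiltonian cycles in circulants with fixed jumps. We know of no earlier growing lower bound on $h$ for general Cayley graphs of abelian groups. To control automorphisms, we adapt the commutator argument behind Bochert's bound for primitive permutation groups (see [4, Section 3.3]).

## 2 Preliminaries

### 2.1 Layers and products

We start with a consequence of the Chen–Quimpo theorem.

**Lemma 4** ([3]). *Every edge of a connected Cayley graph of an abelian group of order at least three lies on a Hamiltonian cycle.*

Let $\Delta\le\Gamma$ have order $a$ and index $b$. Let $G/\Delta$ be the Cayley graph of $\Gamma/\Delta$ with respect to the image of $S\setminus\Delta$. A Hamiltonian path of $G/\Delta$ lifts to a path $0=g_0,\dots,g_{b-1}$ in $G$. If $Z=(z_0,\dots,z_{a-1})$ is a path or cycle with vertex set $\Delta$, then the vertices
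$$(i,j):=z_i+g_j$$
form a spanning subgraph $P_a\square P_b$ or $C_a\square P_b$ of $G$. We call $i$ the *column* and $j$ the *row* of $(i,j)$.

Suppose that $Z$ is a cycle and $t\in S$. If some cycle contains an edge $uv$ of $Z+g$ and avoids $Z+g+t$, we can *insert* $Z+g+t$ at this edge. This means replacing $uv$ by the path $(u,u+t,\dots,v+t,v)$ through all of $Z+g+t$. Inserting the rows one after another gives the following.

**Observation 5.** *If $s\in S$ has order at least three, then $G$ has a Hamiltonian cycle that omits at most two of the edges $\{x,x+s\}$ in each coset of $\langle s\rangle$.*

If $S$ splits into two sets that generate subgroups of coprime orders, then $G$ is the Cartesian product of the corresponding Cayley graphs. In this situation we use special cases of [1, Theorems 4 and 8].

**Lemma 6** ([1]). *Let $K$ and $K'$ be Hamiltonian graphs.*

1. *If their orders are coprime, or if $K=K'=K_3$, then $K\square K'\notin\mathcal H$.*
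2. *We have $K\square K_2\in\mathcal H$ if and only if $K$ is an odd cycle or $C_4$.*

### 2.2 Twins

Two distinct vertices are twins exactly if their transposition is an automorphism. Hence being twins is an equivalence relation, and its classes are the cosets of a subgroup $T$ of order $\tau$. Each class is a clique or an independent set, and two classes are joined completely or not at all. The neighborhood of a vertex meets exactly $q$ classes.

The *support* $\operatorname{supp}\alpha$ of a permutation $\alpha$ is the set of points it moves. If a 3-cycle is an automorphism, then the three vertices in its support are twins. The next lemma is standard.

**Lemma 7.** *Let $\alpha,\beta\in\operatorname{Aut}(G)$ and $D=\operatorname{supp}\alpha\cap\operatorname{supp}\beta$. The commutator $\alpha^{-1}\beta^{-1}\alpha\beta$ moves at most $3|D|$ vertices, including every $x\in D$ with $\alpha(x)\notin D$. If $|D|=1$, then $\tau\ge3$.*

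*Proof.* The maps $\alpha\beta$ and $\beta\alpha$ agree outside $D\cup\alpha^{-1}(D)\cup\beta^{-1}(D)$. If $x\in D$ and $\alpha(x)\notin D$, then $\beta\alpha(x)=\alpha(x)\ne\alpha\beta(x)$. For $|D|=1$, the commutator is thus a non-trivial even permutation moving at most three vertices, so it is a 3-cycle. ∎

## 3 Hamiltonian-transitive Cayley graphs

This section proves Theorem 2. The main step compares the rotations of two Hamiltonian cycles that differ in only seven positions. This yields an automorphism that forces additional edges.

### 3.1 Short chords

Let $C=(v_0,\dots,v_{n-1})$ be a Hamiltonian cycle, with indices modulo $n$. We call $C$ *$k$-full* if $v_i$ is adjacent to $v_{i+k}$ for all $i$. We say that $C$ *can be rotated by $r$* if $v_i\mapsto v_{i+r}$ is an automorphism. In a Hamiltonian-transitive graph, each of these properties holds for all Hamiltonian cycles or for none.

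**Lemma 8.** *Let $K$ be a regular Hamiltonian graph.*

1. *If all Hamiltonian cycles of $K$ are 2-full, then $K$ is complete.*
2. *If $|K|\ge5$ and all Hamiltonian cycles of $K$ are 3-full, then $K$ is complete or complete bipartite.*

*Proof.* In (1), exchanging two consecutive vertices of any Hamiltonian cycle gives a Hamiltonian cycle. Hence every ordering of the vertices is one.

In (2), the same holds for exchanging the vertices in positions $i$ and $i+2$. If $|K|$ is odd, these exchanges generate all orderings, and $K$ is complete. If $|K|$ is even, they show that on every Hamiltonian cycle, all vertices in even positions are adjacent to all vertices in odd positions. So $K$ has a spanning complete bipartite subgraph with parts $A,B$ of equal size.

If there is a further edge, regularity gives edges $xx'$ in $A$ and $yy'$ in $B$. Take a Hamiltonian cycle that starts with $x,x',y,y'$ and then alternates between $A$ and $B$. On it, $x'$ is the only vertex of $A$ in an odd position. Hence $x'$ is adjacent to all other vertices, and $K$ is complete. ∎

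This gives a short proof of a result from [1, Section 3.2].

**Lemma 9.** *If $G\in\mathcal H$ and $S$ contains an element of order $n$, then $G$ is $C_n$, $K_n$ or $K_{n/2,n/2}$.*

*Proof.* We may assume that $n\ge5$, $\Gamma=\mathbb Z_n$ and $1,k\in S$ with $2\le k\le n-2$. The cycle $(0,1,\dots,n-1)$ can be rotated by 1, and hence so can
$$(0,k,k+1,\dots,n-1,k-1,k-2,\dots,1).$$
The latter contains the subpath $(1,0,k,k+1)$, whose ends are adjacent. It is therefore 3-full, and Lemma 8 applies. ∎

### 3.2 Hooks

**Definition 10 (Hook).** A *hook* is a path $(w_0,\dots,w_8)$ in $G$ such that $w_0w_3$, $w_2w_7$ and $w_1w_8$ are edges. Its *hook permutation* is $\pi=(w_1\,w_3\,w_5\,w_7)(w_2\,w_4\,w_6)$.

The permutation $\pi$ maps the hook to $(w_0,w_3,w_4,w_5,w_6,w_7,w_2,w_1,w_8)$, which is a path with the same vertices and the same ends. In a $3\times3$ grid, the path
$$P^*=\big((0,0),(1,0),(1,1),(0,1),(0,2),(1,2),(2,2),(2,1),(2,0)\big)$$
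is a hook. So is its transpose, in which the two coordinates are exchanged.

We say that $G$ has a *long rotation* if some Hamiltonian cycle can be rotated by some $r$ with $7\le r\le n-7$.

**Lemma 11.** *Let $G\in\mathcal H$ have a long rotation. If a hook is a subpath of a Hamiltonian cycle, then $w_6$ is adjacent to $w_1$ and to $w_3$.*

*Proof.* Let $C$ be this cycle and let $\rho$ be its rotation by $r$. The rotation by $r$ of the Hamiltonian cycle $\pi(C)$ is $\pi\rho\pi^{-1}$. Both rotations are automorphisms, hence so is
$$\sigma=\pi\cdot\rho\pi^{-1}\rho^{-1}.$$
The two factors have supports $W=\{w_1,\dots,w_7\}$ and $\rho(W)$. These are disjoint because $7\le r\le n-7$, so $\sigma$ acts on $W$ as $\pi$. Since 3 and 4 are coprime, the powers of $\sigma$ map the edge $w_1w_2$ to all pairs $w_iw_j$ with $i\in\{1,3,5,7\}$ and $j\in\{2,4,6\}$. ∎

### 3.3 Rings

**Definition 12 (Ring).** A *ring* is a cycle $(z_0,\dots,z_{a-1})$ of one of two kinds:

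- $(0,s,2s,\dots,(a-1)s)$, where $s\in S$ has order $a\ge3$;
- $(0,s,s+s',s')$, where $s,s'\in S$ are distinct involutions.

Its vertices form a subgroup $\Delta$, whose index $b$ we call the *index* of the ring.

In the coordinates of Section 2.1, translation by $z_2$ maps $(i,j)$ to $(i+2,j)$. If $a$ is even, traversing the columns alternately upwards and downwards gives a Hamiltonian cycle. Therefore,
$$\text{if $a$ is even, some Hamiltonian cycle can be rotated by $2b$.}\tag{1}$$

We first treat rings of index two.

**Lemma 13.** *If $G\in\mathcal H$ has a ring of even length $a\ge6$ and index 2, then $G$ is complete or complete bipartite.*

*Proof.* Choose $t\in S\setminus\Delta$ and consider the Hamiltonian cycle
$$(v_0,\dots,v_{n-1})=(0,s,\dots,(a-1)s,\ (a-1)s+t,\dots,s+t,t).$$
Let $I$ be the set of $i\in\mathbb Z_n$ for which $v_iv_{i+3}$ is an edge. Then $a-2\in I$. By (1), we have $I+4=I$. Since $v_{i+a}=(a-1)s+t-v_i$, we also have $I+a=I$. So $I$ is a non-empty union of residue classes modulo $\gcd(4,a)$.

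The indices $0,\dots,a-4$ meet all these classes, and each of them lies in $I$ if and only if $3s\in S$. Hence $I=\mathbb Z_n$, and Lemma 8 applies. ∎

**Lemma 14.** *If $G\in\mathcal H$ has a long rotation and a ring of index $b\ge3$, then $G$ is complete or complete bipartite.*

*Proof.* Call $(t,t')\in S\times S$ *admissible* if $\Delta$, $t+\Delta$ and $t+t'+\Delta$ are consecutive on a Hamiltonian cycle of $G/\Delta$. We first show that every admissible pair satisfies
$$t'+z_2\in S\qquad\text{and}\qquad t+t'+z_2-s\in S.\tag{2}$$
Take $g_0=0$, $g_1=t$ and $g_2=t+t'$, and form a cycle through these three rows as follows.

- If $a$ is odd, follow $P^*$. Then traverse the columns $3,\dots,a-1$ alternately upwards and downwards.
- If $a$ is even, follow the transpose of $P^*$ to $(0,2)$, and continue with $(a-1,2),\dots,(3,2)$. Then traverse the remaining parts of the columns $3,\dots,a-1$ alternately downwards and upwards.

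In both cases we close the cycle with the edge from $(a-1,0)$ to $(0,0)$, which is not an edge of the hook. Starting at this edge, insert the other cosets, following the Hamiltonian cycle of $G/\Delta$ backwards from $\Delta$. The result is a Hamiltonian cycle of $G$ containing a hook with $w_6=(2,2)$ and $\{w_1,w_3\}=\{(0,1),(1,0)\}$. Lemma 11 gives (2).

By the second relation in (2) and translation invariance, all Hamiltonian cycles of $G/\Delta$ are 2-full. So $G/\Delta$ is complete, and all pairs $t,t'\in S\setminus\Delta$ with $t+t'\notin\Delta$ are admissible. As $b\ge3$, each $t'\in S\setminus\Delta$ occurs in such a pair. By the first relation, $S\setminus\Delta$ is a union of cosets of $\Delta_0:=\langle z_2\rangle$. Since $2s\in\Delta_0$, we obtain
$$t+t'+s+\Delta_0\subseteq S\quad\text{for all }t,t'\in S\setminus\Delta\text{ with }t+t'\notin\Delta.\tag{3}$$

If $a$ is odd, then $\Delta_0=\Delta$, so any two cosets of $\Delta$ are completely joined. A Hamiltonian cycle that takes one vertex from each coset in turn is 2-full. Hence $G$ is complete.

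Now let $a=2m$, so that $\Delta_0$ has index two in $\Delta$. Choose representatives $t_j\in S$, $j\in\mathbb Z_b$, of the cosets of $\Delta$, with $t_0=s$. Split the cosets into halves
$$A_j=t_j+s+\Delta_0,\qquad B_j=t_j+\Delta_0 .$$
For $i\ne j$, the sets $A_i$ and $B_j$ are completely joined. This follows from (3) if $i,j\neq0$, and from the $\Delta_0$-invariance of $S\setminus\Delta$ otherwise. If $m=2$, it also holds for $i=j$, because the ring is a 4-cycle.

Enumerate the vertices as $x_k\in A_{\lfloor k/m\rfloor}$ and $y_k\in B_{\lfloor k/m\rfloor+2}$, with $k$ modulo $mb$. Then $y_k$ is adjacent to $x_k,\dots,x_{k+3}$. This is clear for $m=2$. For $m\ge3$, it holds because these four vertices lie in $A_{\lfloor k/m\rfloor}\cup A_{\lfloor k/m\rfloor+1}$ and $b\ge3$. Thus $(x_1,y_0,x_2,y_1,\dots)$ is a 3-full Hamiltonian cycle, and Lemma 8 applies. ∎

### 3.4 The classification

It remains to supply rings and long rotations.

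*Proof of Theorem 2.* Cycles, complete graphs and balanced complete bipartite graphs clearly lie in $\mathcal H$. The listed prisms do so by Lemma 6. Conversely, let $G\in\mathcal H$. By Lemma 9, we may assume that $S$ has no element of order $n$.

**Even order.** If $n=4$, then $G$ is $C_4$ or $K_4$. If $n=8$, then $G$ or its complement has degree at most three. That graph is a disjoint union of copies of one of $K_1,K_2,C_4,K_4$, or it is $C_8$, the Möbius ladder or the cube. All of these except the cube are circulants. The complement of the cube is $K_4\square K_2\notin\mathcal H$. So $G$ is the cube or a connected Cayley graph of $\mathbb Z_8$, and Lemma 9 applies to the latter. From now on, let $n\notin\{4,8\}$.

If only one element of $S$ has even order, then $G=K\square K_2$ with $K$ Hamiltonian of odd order. By Lemma 6, $G$ is an odd prism.

Otherwise, there is a ring of even length. Choose one of maximum even length $a$, and note that its index satisfies $b\ge2$. If $b=2$, then $a\ge6$ and Lemma 13 applies. If $(a,b)=(4,3)$, then all elements of $S$ have order 2, 3 or 4. In this case $G$ is a product of Hamiltonian graphs of orders 4 and 3, contradicting Lemma 6. In all remaining cases there is a long rotation, so that Lemma 14 applies:

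- If $b\ge4$, take $r=2b$, by (1).
- If $b=3$ and $a\ge8$, take $r=12$, again by (1).
- If $(a,b)=(6,3)$, then $P^*$ followed by $P^*+3s$ is a Hamiltonian cycle that can be rotated by $r=9$.

**Odd order.** Every $s\in S$ defines a ring of odd index $b\ge3$. By Lemma 14, it suffices to find a long rotation.

Suppose that some $s\in S$ has order $km$ with $k,m\ge3$. Go up column 0, and then traverse the columns $1,\dots,m-1$ row by row from top to bottom, in alternating directions. As $b$ is odd, this path ends in $(m-1,0)$. Its translates by the multiples of $ms$ form a Hamiltonian cycle. This cycle can be rotated by $mb$, and $9\le mb\le n-9$.

Otherwise, all elements of $S$ have prime order. By Lemma 6, they have the same order $p$, so $\Gamma=\mathbb Z_p^k$ with $k\ge2$. If $n=9$, then $G$ is $K_9$, $K_3\square K_3$ or $K_{3,3,3}\cong\operatorname{Cay}(\mathbb Z_9,\mathbb Z_9\setminus\langle3\rangle)$. Lemmas 6 and 9 exclude the last two.

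For $n\ge25$, we use the usual factor group argument (see [12]). Choose $s\in S$ and $s'\in S\setminus\langle s\rangle$, and let $\Lambda=\langle s-s'\rangle$. Take a Hamiltonian cycle of $G/\Lambda$ starting with $\Lambda,s+\Lambda$, and represent its steps by elements of $S$. The first step may be represented by $s$ or by $s'$. For one of these choices, the steps sum to a non-zero element of $\Lambda$. Repeating them $p$ times then gives a Hamiltonian cycle of $G$ that can be rotated by $n/p$, and hence by $r=\frac{p-1}{2p}n$. Since $n/3\le r<n/2$, this is a long rotation. ∎

## 4 The number of symmetry classes

We now turn to Theorem 3. A *listing* is a sequence $(v_0,\dots,v_{n-1})$ that describes a Hamiltonian cycle. Let $h^*(G)$ be the number of orbits of $\operatorname{Aut}(G)$ on listings, so that
$$h(G)\le h^*(G)\le2n\,h(G).$$
We prove two lower bounds on $h^*(G)$. One is exponential in $n$, and the other captures the dependence on $q$. Logarithms are to base 2, and all implied constants are absolute.

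### 4.1 Upper bounds

**Lemma 15.** *We have $h(G)\le q^n$. If $d\le3$ or $G$ is a wreath graph, then $h(G)\le3$.*

*Proof.* Up to automorphisms, a listing starts at 0 and is determined by its sequence of twin classes. There are at most $q$ choices for each next class, which gives the first bound.

Cycles and $K_4$ have $h=1$. Every other $G$ with $d\le3$ is a prism or a Möbius ladder. At most one Hamiltonian cycle uses no rung. At most two use all rungs, and a rotation of the ladder exchanges them. Any other Hamiltonian cycle uses some rung but not the next one. It must then follow both rails until it closes up at the next used rung, which therefore is the predecessor of the first. All cycles of this kind are equivalent under rotations.

In a wreath graph, a Hamiltonian cycle is determined up to twins by its projection to the underlying cycle. The projection is a closed walk that visits each vertex twice, so the multiplicities of consecutive edges sum to 4. By connectivity, none is zero. If they alternate between 1 and 3, the walk is unique up to symmetry. If all equal 2, then at each vertex the walk either passes straight through twice or turns back twice. By connectivity, at most one vertex is of the second kind. This leaves two further walks up to symmetry. ∎

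### 4.2 Switches and graphs with twins

A *switch* on a path $P$ is a permutation of $\Gamma$ that moves only inner vertices of $P$ and maps $P$ to a path of $G$. It is *proper* if it is not an automorphism.

**Lemma 16.** *If a Hamiltonian cycle has $k$ vertex-disjoint subpaths that admit proper switches, then $h^*(G)\ge2^{k/3}$.*

*Proof.* Let $\pi_i$ be a proper switch on the $i$-th subpath $Q_i$. Choose a pair of vertices $E_i$ whose adjacency or non-adjacency is not preserved by $\pi_i$. This pair meets $Q_i$ and at most one other path $Q_j$, and in that case we draw an arc from $i$ to $j$. A digraph of maximum out-degree one is 3-colorable, so there is an independent set $I$ with $|I|\ge k/3$.

For $J\subseteq I$, apply $\prod_{j\in J}\pi_j$ to a fixed listing of the cycle. Let $J,J'\subseteq I$ and $i\in J\setminus J'$. The positions originally occupied by $E_i$ contain $\pi_i(E_i)$ in the listing for $J$, and $E_i$ in the listing for $J'$. Exactly one of these pairs is an edge. So the $2^{|I|}$ listings are pairwise inequivalent. ∎

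**Lemma 17.** *Let $q\ge2$.*

1. *If $\tau\ge3$, then $h^*(G)\ge2^{n/45}$.*
2. *If $\tau\ge2$, then $h^*(G)\ge q^{n/2}/12^n$.*

*Proof.* Since $q\ge2$, there are $N=n/\tau\ge3$ twin classes. Let $(X_0,\dots,X_{N-1})$ be a Hamiltonian cycle of $G/T$. If the classes are cliques, add a loop at every vertex of $G/T$. Every closed walk in this graph that visits each class exactly $\tau$ times lifts to a listing.

(1) Concatenating the triples $(X_i,X_{i+1},X_i)$ for $i=0,\dots,N-1$ gives a closed walk that visits each class three times. Run through it $\lfloor\tau/3\rfloor$ times, and complete the walk with copies of the Hamiltonian cycle. Two consecutive triples contain the sequence
$$X_{i+1},\,X_i,\,X_{i+1},\,X_{i+2},\,X_{i+1}.$$
On the corresponding subpath of the lift, exchanging the second and fourth vertex is a switch. It is proper because these vertices are not twins. We obtain $\lfloor N/2\rfloor\lfloor\tau/3\rfloor\ge n/15$ disjoint such subpaths, and Lemma 16 applies.

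(2) By the theorem of Egorychev and Falikman [5, 6], a doubly stochastic $N\times N$ matrix has permanent at least $N!/N^N$. The adjacency matrix of our quotient has all row and column sums equal to $q$. So at least $(q/3)^N$ permutations of the classes map every class to a neighbor.

Given a tuple $(f_1,\dots,f_{\tau-1})$ of such permutations, form a closed walk as follows. Make one *basic* visit to each of $X_0,\dots,X_{N-1}$, in this order. After the basic visit to $X_i$, consider in increasing order all $j$ for which $X_i$ has the smallest index in its $f_j$-cycle. For each of them, make the excursion $f_j(X_i),f_j^2(X_i),\dots,X_i$ around that cycle. Every class is then visited exactly $\tau$ times.

Record the positions of the basic visits and the set of pairs $(i,j)$ for which an excursion was made. There are at most $4^n$ records, and the walk together with its record determines the tuple. Suppose that two tuples have the same record and equivalent lifts. The automorphism between the lifts fixes every twin class, as the basic visits show. So the walks coincide, and hence so do the tuples. Therefore $h^*(G)\ge(q/3)^{n-N}/4^n\ge q^{n/2}/12^n$. ∎

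### 4.3 Patches

For $\tau\le2$, we need a way to plant prescribed subpaths in many places of a Hamiltonian cycle.

**Definition 18 (Patch).** A *patch* of a Hamiltonian cycle $C$ is a grid subgraph $P_k\square P_3$ of $G$ whose three rows are subpaths of $C$. We denote its vertices by $(i,j)$ with $0\le i<k$ and $0\le j\le2$.

**Lemma 19.** *Consider a patch of $C$ with $w+4$ columns. Let $P$ be a path from $(2,0)$ to $(w+1,0)$ whose vertices are exactly those of the columns $2,\dots,w+1$. Then some Hamiltonian cycle contains $P$ and all edges of $C$ that are not row edges of the patch.*

*Proof.* Let $\ell_j$ and $r_j$ be the left and right end of row $j$. Deleting the row edges from $C$ leaves three *outer* paths, which pair up these six vertices.

For any $\lambda,\mu\in\{0,2\}$, we can partition the patch into three *inner* paths. One runs from $\ell_\lambda$ to $r_\mu$ and contains $P$. The second joins the other two left ends, and the third joins the other two right ends. On the left side, we use

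- for $\lambda=0$, the paths $(0,0),(1,0),(2,0)$ and $(0,1),(1,1),(1,2),(0,2)$;
- for $\lambda=2$, the paths $(0,2),(1,2),(1,1),(1,0),(2,0)$ and $(0,0),(0,1)$.

The right side is symmetric. It remains to choose $\lambda,\mu$ such that the inner and outer paths form a single cycle.

Orient $C$. If the rows 0 and 1 are traversed in the same direction, take $\lambda=\mu=2$. This replaces the connections $\ell_0r_0,\ell_1r_1$ by $\ell_0\ell_1,r_0r_1$, which only reverses one part of the cycle. If the rows 1 and 2 have the same direction, take $\lambda=\mu=0$.

Otherwise, we may assume that the rows 0 and 2 run from left to right and row 1 runs from right to left. There are two cyclic orders of the rows. If the outer paths join $r_0r_1,\ \ell_1\ell_2,\ r_2\ell_0$, take $(\lambda,\mu)=(2,0)$. This gives a cycle through $\ell_0,\ell_1,\ell_2,r_0,r_1,r_2$. If they join $r_0\ell_2,\ r_2r_1,\ \ell_1\ell_0$, take $(\lambda,\mu)=(0,2)$. This gives a cycle through $\ell_0,r_2,r_1,r_0,\ell_2,\ell_1$. ∎

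The lemma can be applied successively to any family of vertex-disjoint patches. We next look for large such families. For $s\in S$, write $J_s=\{js:|j|\le6\}$.

**Definition 20 (Wide element).** An element $s\in S$ is *wide* if there are a Hamiltonian cycle $C$, a set $A\subseteq\Gamma$ with $|A|\ge3n/5$, and patches $W_x$ of $C$ for $x\in A$, each with seven columns, such that

1. the edge $\{(2,2),(3,2)\}$ of $W_x$ is $\{x,x+s\}$, and
2. every vertex lies in $W_x$ for at most 42 elements $x\in A$.

**Lemma 21.** *An element $s\in S$ is wide in each of the following cases.*

1. *The order of $s$ is at least 100, and there are $t,t'\in S$ with $t,\,t',\,t-t'\notin J_s$.*
2. *All elements of $S$ have order at most 1000, and $n\ge10^8$.*

*Proof.* (1) Let $C$ be the cycle from Observation 5. It omits at most $n/50$ edges of the form $\{y,y+s\}$. For $x\in\Gamma$, define $W_x$ by
$$(i,2)=x+(i-2)s,\qquad(i,1)=(i,2)-t,\qquad(i,0)=(i,1)+t'\qquad(0\le i\le6).$$
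These 21 vertices are distinct by assumption. Every omitted edge is a row edge of 18 of these grids, so at least $n-18n/50\ge3n/5$ of the grids are patches. Every vertex lies in 21 grids.

(2) Start with $\langle s\rangle$, and adjoin elements of $S$ while the order is below 300. We obtain a subgroup $\Delta$ of order $a$, with $300\le a\le3\cdot10^5$, and of index $b\ge300$. Take a Hamiltonian path $Z$ of $G[\Delta]$ that traverses the cosets of $\langle s\rangle$ one after another, each in steps of $s$. It contains the edge $\{x,x+s\}$ for at least $2a/3$ elements $x\in\Delta$. Consider the spanning grid $P_a\square P_b$ defined by $Z$.

Let $b'\in\{b-1,b\}$ be even. Traverse the first $b'$ rows in alternating directions, leaving out column 0, and return along column 0. If $b$ is odd, insert the last coset at the edge $\{(0,b-2),(1,b-2)\}$. For this insertion, use a Hamiltonian cycle of $G[\Delta]$ through $z_0z_1$, which exists by Lemma 4. Call the resulting Hamiltonian cycle $C$.

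Every $7\times3$ window within the columns $1,\dots,a-1$ and the rows $0,\dots,b-2$ is a patch of $C$. In each of the rows $2,\dots,b-2$, all but six edges occur as the edge $\{(2,2),(3,2)\}$ of such a window. This provides $W_x$ for at least $(2a/3-12)(b-3)\ge3n/5$ elements $x$. Each window serves at most two elements, and each vertex lies in at most 21 windows. ∎

We can now prove the exponential bound for small twin classes. This is where the wreath graphs appear.

**Lemma 22.** *Let $n\ge10^8$, $d\ge4$ and $\tau\le2$. If $G$ is not a wreath graph, then $h^*(G)\ge2^{\Omega(n)}$.*

*Proof.* By Lemma 16, it suffices to find a Hamiltonian cycle with $\Omega(n)$ disjoint subpaths that admit proper switches. Call an element of $S$ *long* if its order is at least 100.

*Case 1: Some element is wide.* Each patch $W_x$ meets at most $21\cdot42$ of the patches, so we can select $\Omega(n)$ disjoint ones. Use Lemma 19 to plant a copy of $P^*$ in the columns $2,3,4$ of each. The hook permutations are switches. They are proper, because their fourth powers are 3-cycles and $\tau\le2$.

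*Case 2: We have $js\in S$ for some long $s$ and some $2\le j\le6$.* The cycle from Observation 5 has at least $n/10$ disjoint subpaths $(y,y+s,\dots,y+(j+1)s)$. Reversing the inner vertices of such a path is a switch. If it were an automorphism, so would be its conjugate under translation by $(j-1)s$. The two supports would meet exactly in $y+js$, contradicting Lemma 7.

*Case 3: Neither of these applies.* By Lemma 21(2), some $s\in S$ has order greater than 1000. As Case 2 fails, and by Lemma 21(1), every long $x\in S$ satisfies
$$S\cap J_x=\{\pm x\}\qquad\text{and}\qquad t-t'\in J_x\ \text{ for all }t,t'\in S\setminus\{\pm x\}.\tag{4}$$

Let $t\in S\setminus\{\pm s\}$ with $2t\ne0$. Applying (4) to $t$ and $-t$, and replacing $t$ by $-t$ if necessary, we get $2t=js$ with $1\le j\le6$. So $t$ is long, and (4) for $x=t$ gives $2s=it$ with $|i|\le6$. Then $4s=ijs$, and the large order of $s$ forces $ij=4$. The first part of (4) excludes $i=1$ and $j=1$. Hence $2t=2s$.

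Thus every element of $S\setminus\{\pm s\}$ has the form $ks+u$, where $|k|\le1$ and $u$ is an involution. By (4), any two of these involutions differ by some $js$ with $|j|\le8$. Then $2js=0$, so they are equal. As $d\ge4$, we conclude that $S=\{\pm s,\pm s+u\}$ or $S=\{\pm s,\pm s+u,u\}$. The first set defines a wreath graph.

For the second set, the twin classes are the cosets of $\langle u\rangle$, and they are cliques. Take a Hamiltonian cycle $(x_0,x_0',x_1,x_1',\dots)$ that traverses them one after another. On each subpath $(x_{2i},x'_{2i},x_{2i+1},x'_{2i+1})$, exchanging the two inner vertices is a proper switch. ∎

### 4.4 Twin-free graphs of large degree

For $\tau=1$, we gain a factor of $d$ at linearly many places by moving pairs $\{x,x+s\}$ within the cycle. To tell the resulting cycles apart, we need pairs on which no automorphism is supported. Call a family of pairs *rigid* if the identity is the only automorphism whose support lies in their union.

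**Lemma 23.** *Let $\tau=1$. The following holds for all $s\in S$, with the possible exception of one involution. Every family of $k$ disjoint translates of $\{0,s\}$ has a rigid subfamily of size at least $k/6$.*

*Proof.* By Lemma 7, no two supports of automorphisms meet in exactly one vertex. Call $s$ *exceptional* if there are six automorphisms whose supports pairwise intersect in exactly $\{0,s\}$.

First, suppose that the conclusion fails for $s$ and a family $\mathcal D$. For $i=1,\dots,6$, choose a maximal rigid subfamily $\mathcal D_i$ of $\mathcal D\setminus(\mathcal D_1\cup\dots\cup\mathcal D_{i-1})$. Some pair $D\in\mathcal D$ is left over. By maximality, there are automorphisms $\alpha_i$ that move a vertex of $D$ and are supported in $D\cup\bigcup\mathcal D_i$. Their supports can only meet inside $D$. If one of them contained just one vertex of $D$, the other five would avoid that vertex. They would then meet pairwise in exactly the other vertex of $D$, which is impossible. So all six supports contain $D$, and by translation $s$ is exceptional.

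It remains to show that there is at most one exceptional element. Since $-s$ is exceptional whenever $s$ is, such an element is then an involution.

Suppose that $s\ne s'$ are both exceptional, and put $D'=\{0,s'\}$. At most one of the six automorphisms for $s'$ moves $s$, so we can choose three of them, $\alpha,\beta,\gamma$, that fix $s$. Every vertex outside $D'$ is fixed by $\alpha$ or by $\beta$. If both exchanged $0$ and $s'$, these two vertices would be twins. We may therefore assume that $\alpha(D')\ne D'$.

By Lemma 7, the commutator $\sigma$ of $\alpha$ and $\beta$ moves at most six vertices, including one of $D'$. Its support meets $\operatorname{supp}\gamma$ only inside $D'$, so it contains all of $D'$. Thus $\sigma$ moves 0, and it fixes $s$. Each of the at most five non-zero vertices moved by $\sigma$ lies in at most one of the six supports for $s$. So one of these supports meets $\operatorname{supp}\sigma$ exactly in 0, a contradiction. ∎

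**Lemma 24.** *If $n\ge10^8$, $\tau=1$ and $d\ge420$, then $\log h^*(G)\ge\Omega(n\log d)-2n$.*

*Proof.* There is a wide element $s$ for which the conclusion of Lemma 23 holds. Indeed, an element of order greater than 1000 is not an involution, and it is wide by Lemma 21(1) because $d>2|J_s|$. If there is no such element, all of $S$ is wide by Lemma 21(2). Take $C$, $A$ and $W_x$ as in Definition 20, and write $D_x=\{x,x+s\}$.

*Choosing the patches.* There are at least $d|A|-d(n-|A|)\ge dn/5$ ordered pairs $(x,y)\in A\times A$ of adjacent vertices. For each $x$, at most 42 elements $y$ have $D_y\cap W_x\neq\emptyset$. After discarding these pairs, at least $dn/10$ remain.

Choose a uniformly random subset $R\subseteq A$. Let $X$ be the set of all $x\in R$ such that $W_x$ is disjoint from $W_{x'}$ for every $x'\in R\setminus\{x\}$. Call a remaining pair $(x,y)$ *good* if $x\in X$ and $D_y$ avoids $W_{x'}$ for all $x'\in X$. This holds whenever $x$ is the only index in $R$ whose patch meets $W_x\cup D_y$. At most $23\cdot42=966$ patches meet this set, so the pair is good with probability at least $2^{-966}$.

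We may therefore fix $X$ with at least $\varepsilon dn$ good pairs, where $\varepsilon=2^{-966}/10$. At least $\varepsilon n/2$ elements of $X$ are then the first entry of at least $\varepsilon d/2$ good pairs each. By Lemma 23, there is a set $X'$ of at least $\varepsilon n/12$ of these elements such that $\{D_x:x\in X'\}$ is rigid. Let $U$ be the union of this family.

For each $x\in X'$, apply Lemma 19 to the first six columns of $W_x$ and the path
$$(2,0),(2,1),(2,2),(3,2),(3,1),(3,0).$$
Call the resulting Hamiltonian cycle $C'$.

*Moving the pairs.* If $(x,y)$ is good and $x\in X'$, then $D_y$ is still an edge of $C'$, and we can *move $D_x$ to $D_y$*. To do so, remove $D_x$ from the cycle and join the vertices $(2,1)$ and $(3,1)$ of $W_x$. Then replace the edge $D_y$ by the path $(y,x,x+s,y+s)$.

The possible moves form a bipartite graph between the pairs $D_x$ and the target edges $D_y$. Each target edge arises from at most two elements $y$. So this graph has at least $\delta dn$ edges, where $\delta=\varepsilon^2/48$, and its degrees are at most $d$ on one side and at most $2d$ on the other. Let $m=\lfloor\delta n/6\rfloor$. When we build a matching of size $m$ edge by edge, we always have at least $\delta dn/2$ choices. Hence there are at least $(\delta dn/2)^m/m!\ge d^m$ such matchings.

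The moves in a matching can be performed simultaneously. Different matchings give different Hamiltonian cycles, since the neighbors of $D_x$ on the cycle show whether and where it was moved. All these cycles visit $\Gamma\setminus U$ in the same cyclic order. List them in this direction, starting from a fixed vertex outside $U$.

Suppose that two of these listings are equivalent and that $U$ occupies the same set of positions in both. The automorphism between them fixes $\Gamma\setminus U$ pointwise, so it is the identity by rigidity. There are at most $2^n$ sets of positions, whence $h^*(G)\ge d^m/2^n$. As $\log d\le n$, this gives $\log h^*(G)\ge\frac{\delta}{6}n\log d-2n$. ∎

It remains to combine the two kinds of lower bounds.

*Proof of Theorem 3.* The upper bounds are Lemma 15, and the lower bound is trivial for $q=1$. So let $q\ge2$ and $d\ge4$, and assume that $G$ is not a wreath graph. There are absolute constants $c_1,c_2,c_3>0$ such that, for $n\ge10^8$,
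$$\log h^*(G)\ge c_1n\qquad\text{and}\qquad\log h^*(G)\ge c_2n\log q-c_3n .$$
The first bound follows from Lemmas 17(1) and 22. The second follows from Lemmas 17(2) and 24, and it is trivial for $d<420$ once $c_3$ is large enough. Together they give
$$(1+c_3/c_1)\log h^*(G)\ge c_2n\log q .$$
Since $h(G)\ge h^*(G)/(2n)$, there are absolute constants $c>0$ and $n_0$ with $h(G)\ge q^{cn}$ whenever $n\ge n_0$.

For $n<n_0$, Theorem 2 gives $h(G)\ge2$, because all graphs listed there have $d\le3$ or $q=1$. After decreasing $c$ to at most $1/(n_0\log n_0)$, we have $q^{cn}\le2$ in this range. ∎

## 5 Conclusion and future work

We classified the Hamiltonian-transitive Cayley graphs of abelian groups without any restriction on the order or the generating set (Theorem 2). We also showed that, apart from cycles, cubic graphs and wreath graphs, $\log h(G)$ has order $n\log q$ (Theorem 3).

The best constant in the lower bound remains open. It cannot exceed $1/2$: for $m\ge3$, the graph $K_m\square K_2$ has $q=m=n/2$ and $h\le nq^{n-1}/m!=q^{(1/2+o(1))n}$. We expect this example to be extremal for large $q$.

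**Conjecture 25.** *As $q\to\infty$, connected Cayley graphs of abelian groups satisfy $h(G)\ge q^{(1/2-o(1))n}$.*

Lemma 17(2) confirms this whenever $\tau\ge2$. Two further directions seem natural:

- determine all Cayley graphs of abelian groups with $h(G)\le3$, of which Theorem 3 leaves only finitely many unidentified;
- apply Lemmas 11, 16 and 19, which do not use the group structure, to other classes of Hamiltonian Cayley graphs.
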